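\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Aut{\operatorname{Aut}}
\def\SAut{\operatorname{SAut}}
\def\AffCone{\operatorname{AffCone}}
\def\supp{\operatorname{supp}}
\def\PP{{\mathbb P}}
\def\G{{\mathbb G}}
\def\A{{\mathbb A}}
\def\K{{\mathbb K}}
\def\wt{\widetilde}

\begin{document}

\title{A short proof of flexibility for cones over quartic and quintic del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using one explicit hyperplane section, we show that the affine cone over a del Pezzo
surface of degree 4 or 5 is flexible for every very ample polarization.
\end{abstract}

\maketitle

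\section{Introduction}

All varieties below are irreducible, and the ground field $\K$ is algebraically closed
of characteristic zero. An affine variety $X$ is \emph{flexible} if the velocity vectors
of the $\G_a$-actions on $X$ span the tangent space at each point of the smooth locus
$X_{\mathrm{reg}}$. These actions are the exponentials of the locally nilpotent
derivations of $\K[X]$, and $\SAut X$ stands for the subgroup of $\Aut X$ that they
generate. Flexibility can be read off from the orbits of this group.

\begin{theorem}[{\cite[Theorem 0.1]{AFKKZ}}]\label{afkkz}
An affine variety $X$ with $\dim X\ge2$ is flexible if and only if $X_{\mathrm{reg}}$ is
a single orbit of $\SAut X$. In that case the action on $X_{\mathrm{reg}}$ is infinitely
transitive, that is, $m$-transitive for all $m$.
\end{theorem}

Perepechko \cite{Per} proved that the affine cone over a del Pezzo surface $Y$ polarized
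by a very ample divisor $H$ is flexible if $Y$ has degree 5, and also if $Y$ has degree 4
and $H$ lies in a certain open subcone of the ample cone containing $-K_Y$. He covers $Y$
by cylinders, which give $\G_a$-actions on the cone by \cite{KPZ}, checks that the
covering is transversal, and computes the divisors for which all the cylinders are polar.
In degree 4 these form a cone with 72 extremal rays. Park and Won \cite{PW} removed the
restriction on $H$ by using further cylinders, which depend on the position of $H$ in the
ample cone.

Here we prove flexibility in both degrees and for all very ample $H$, see
Theorems~\ref{deg5} and~\ref{deg4}. Formula \eqref{D} gives a member of $|H|$ whose
complement is a Danielewski surface $uv=p(x)$, and a count of $(-1)$-curves shows that
this member can be made to miss any given point. There is no transversality to check, no
computation with polyhedral cones, and no division of the ample cone into cases. We rely
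only on Theorem~\ref{afkkz} and on textbook facts about del Pezzo surfaces.

Several ingredients come from earlier work. Our criterion, Theorem~\ref{crit}, is a
special case of a theorem of Micha\l ek, Perepechko and S\"u\ss\
\cite[Theorem 1.4]{MPS}. We lift derivations as they do, and replace the arguments with
line bundles in \cite{Per,MPS} by a remark on level sets. A conic together with a tangent
line is already used in \cite[Section 4.1]{Per}. The closest precedent for
Section~\ref{conic} is due to Kim, Lee and Sawahara \cite[Section 3]{KLS}. On blow-ups of
$\PP(1,1,m)$, $m\ge2$, they construct divisors of the same shape as \eqref{D} with
Danielewski complements. For $m+3$ points, where they prove generic flexibility, they
also single out the second largest multiplicity, as we do. What we add is that such open
subsets exist on smooth del Pezzo surfaces of degree 4 and 5 and cover them entirely.

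\section{Flexibility of affine cones}

Let $Y$ be a smooth projective surface, embedded in $\PP^n$ by the complete linear system
of a very ample divisor $H$, and let $X=\AffCone_H Y\subset\A^{n+1}$ be the cone over it.
To a nonconstant polynomial $p\in\K[x]$ with simple roots we attach the
\emph{Danielewski surface}
\[
S_p=\{(x,u,v)\in\A^3\mid uv=p(x)\}.
\]

\begin{definition}
A \emph{chart} is an open subset $U\subset Y$ isomorphic to some $S_p$. It is
\emph{$H$-polar} if $Y\setminus U$ is the support of a member of $|H|$.
\end{definition}

Unlike \cite{KPZ,Per}, we do not allow multiples of $H$ here. The next lemma is well
known, cf.~\cite{ML,AKZ}.

\begin{lemma}\label{dan}
The group $\SAut S_p$ is transitive on $S_p$.
\end{lemma}

\begin{proof}
Consider the $\G_a$-actions given by the locally nilpotent derivations
$u\partial_x+p'(x)\partial_v$ and $v\partial_x+p'(x)\partial_u$. For $a,b\ne0$ the curves
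$\{u=a\}$ and $\{v=b\}$ are affine lines with coordinate $x$, and they are orbits of the
first and of the second action respectively. They meet, because $p(x)=ab$ has a solution.
So all points with $(u,v)\neq(0,0)$ lie in one orbit of $\SAut S_p$. At a remaining point
$(x,0,0)$ we have $p'(x)\ne0$, and the first action moves it to $(x,0,tp'(x))$.
\end{proof}

\begin{theorem}\label{crit}
If $Y$ is covered by $H$-polar charts, then $X$ is flexible.
\end{theorem}

\begin{proof}
An $H$-polar chart has the form $U=Y\cap\{f\neq0\}$ for a linear form $f$, and
$\K[X]_f=\K[U][f,f^{-1}]$ is a ring of Laurent polynomials over $\K[U]$. Extend a locally
nilpotent derivation $\delta$ of $\K[U]$ to this ring by $\delta f=0$. As $\K[X]$ is
finitely generated, $f^N\delta$ preserves $\K[X]$ for large $N$. This derivation is
locally nilpotent, since $(f^N\delta)^k=f^{Nk}\delta^k$. The resulting $\G_a$-action on
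$X$ preserves each level set $X\cap\{f=a\}\cong U$, $a\ne0$, and acts there as
$\exp(ta^N\delta)$. By Lemma~\ref{dan}, each of these level sets lies in one orbit of
$\SAut X$.

Since $Y$ is not affine, there is another $H$-polar chart $U'=Y\cap\{g\ne0\}$. The
function $f/g$ is nonconstant on $U'$, so it omits only finitely many values. Given
$a,a'\ne0$, choose $b\neq0$ such that it attains both $a/b$ and $a'/b$. Then the level
set $X\cap\{g=b\}$ meets both $X\cap\{f=a\}$ and $X\cap\{f=a'\}$. Hence all of
$X\cap\{f\ne0\}$ lies in one orbit.

As $U$ varies, these open sets cover $X\setminus\{0\}$, and any two of them meet. Thus
$X\setminus\{0\}$ lies in one orbit. If the vertex is singular, Theorem~\ref{afkkz}
applies. Otherwise $X$ is a linear space, which is flexible.
\end{proof}

\section{Blow-ups of points on a conic}\label{conic}

Let $\sigma\colon Y\to\PP^2$ be the blow-up of distinct points $P_0,\ldots,P_r$, $r\ge2$,
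of a smooth conic $Q$. We write $E_i=\sigma^{-1}(P_i)$, denote by $\ell$ the pullback of
the class of a line, and mark strict transforms by a tilde. Let
$H\sim d\ell-\sum_{i=0}^r m_iE_i$ be very ample. We call $m_i=H\cdot E_i$ the
\emph{multiplicity} of $P_i$. Intersecting $H$ with $E_i$ and with the strict transform
of the line $P_iP_j$ gives
\begin{equation}\label{ample}
m_i>0,\qquad d-m_i-m_j>0\quad(i\ne j).
\end{equation}

\begin{proposition}\label{chart}
Assume that $m_1\ge m_2\ge\dots\ge m_r$, with no condition on $m_0$. Let $T$ be the
tangent to $Q$ at $P_0$, and let $L$ be the line $P_0P_1$. Then some $H$-polar chart
contains $\sigma^{-1}\bigl(\PP^2\setminus(Q\cup T\cup L)\bigr)$.
\end{proposition}

We construct the chart in Section~\ref{s-chart} and show that it is $H$-polar in
Section~\ref{s-polar}.

\subsection{Charts}\label{s-chart}
Choose affine coordinates $x,z$ on $\A^2=\PP^2\setminus T$ in which $Q$ is the parabola
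$z=x^2$. The lines through $P_0$ other than $T$ are then the lines $x=\mathrm{const}$.
Pass to the coordinates $x$ and $u=z-x^2$. For $j\ge1$ we have $P_j=(a_j,0)$ with distinct
$a_j$, so the ideal of these points is $(u,p(x))$, where $p=\prod_{j=1}^r(x-a_j)$. Its
blow-up is the surface $\{uv_1=p(x)v_0\}\subset\A^2\times\PP^1$, on which $\wt Q$ is
given by $v_0=0$. Setting $v=v_1/v_0$, we get
\[
Y\setminus(\wt Q\cup\wt T\cup E_0)=S_p .
\]
Over each root of $p$ this surface has two lines, $u=0$ and $v=0$. The curve $E_j$ cuts
out $\{x=a_j,\ u=0\}$, and $\wt L$ cuts out $\{x=a_1,\ v=0\}$.

Deleting one of the two lines over a root amounts to dropping that root from $p$. Indeed,
let $p=(x-a)q$, so that $q(a)\ne0$. The map
\[
S_q\to S_p,\qquad (x,u,v)\mapsto(x,(x-a)u,v),
\]
is an isomorphism onto the complement of $\{x=a,\ v=0\}$: its image avoids this line, and
the middle coordinate $u/(x-a)=q(x)/v$ of its inverse is regular off this line. The lines
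over the other roots keep their equations, so the step can be repeated. For the line
$\{x=a,\ u=0\}$, exchange $u$ and $v$.

Now delete from $S_p$ the curve $\wt L$ if $m_1>m_2$, and each $E_j$ with $j\ge3$ and
$m_j<m_2$. This removes at most one line over each root, and none over $a_2$. The
remaining set $U$ is therefore a chart. Its complement in $Y$ lies over $Q\cup T\cup L$.

\subsection{Polarity condition}\label{s-polar}
Put
\begin{equation}\label{D}
D=m_2\wt Q+(d-m_1-m_2)\wt T+(d-m_0-m_2)E_0+(m_1-m_2)\wt L+\sum_{j=3}^r(m_2-m_j)E_j .
\end{equation}
Substituting $\wt Q\sim2\ell-\sum_{i=0}^rE_i$, $\wt T\sim\ell-E_0$ and
$\wt L\sim\ell-E_0-E_1$ gives $D\sim H$. The first three coefficients are positive by
\eqref{ample}. The others are nonnegative, and they are positive exactly for the curves
deleted from $S_p$. Hence $D\in|H|$ and $U=Y\setminus\supp D$, which proves
Proposition~\ref{chart}. \qed

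\section{Del Pezzo surface of degree 5}

We recall the classical facts needed in this section and the next, see
\cite[Chapter IV]{Manin}. A del Pezzo surface $Y$ of degree $9-k$, where $k=4$ or $5$, is
the blow-up of $k$ points of $\PP^2$ with no three on a line. Its $(-1)$-curves are the
exceptional curves $F_i$, the strict transforms $F_{ij}$ of the lines through two of the
points, and, for $k=5$, the strict transform $F$ of the conic through all five.
Contracting any $k$ disjoint $(-1)$-curves presents $Y$ again as such a blow-up.

\begin{theorem}\label{deg5}
If $Y$ is a del Pezzo surface of degree 5, then $\AffCone_H Y$ is flexible for every very
ample divisor $H$.
\end{theorem}

\begin{proof}
By Theorem~\ref{crit} it suffices to find an $H$-polar chart containing a given point
$y\in Y$. Label $F_i$ by $\{i,5\}$ and $F_{ij}$ by $\{1,2,3,4\}\setminus\{i,j\}$. Two
distinct $(-1)$-curves meet exactly when their labels are disjoint. So the labels of the
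$(-1)$-curves through $y$ are disjoint pairs, and they miss some
$s\in\{1,\ldots,5\}$. The four curves whose labels contain $s$ are disjoint and avoid
$y$. Let $\sigma\colon Y\to\PP^2$ contract them. Then $P=\sigma(y)$ is none of the four
blown-up points.

Among these four points let $P_1$ have the largest multiplicity. At most one of the lines
joining $P_1$ to the other three contains $P$, so we can choose $P_0$ with
$P\notin L=P_0P_1$. Number the last two points so that $m_2\ge m_3$. In the pencil of
conics through the four points, only one member passes through $P$, and only one is
tangent at $P_0$ to the line $P_0P$. Thus a general member $Q$ is smooth, and neither $Q$
nor its tangent $T$ at $P_0$ contains $P$. Proposition~\ref{chart} gives the required
chart.
\end{proof}

\section{Del Pezzo surfaces of degree 4}

In degree 4 there are sixteen $(-1)$-curves. The curve $F$ meets the five curves $F_i$.
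The curve $F_i$ meets $F$ and the four curves $F_{ij}$. The curve $F_{ij}$ meets $F_i$,
$F_j$ and the three curves $F_{i'j'}$ with $i',j'\notin\{i,j\}$. So every $(-1)$-curve
meets exactly five others, each with intersection number one, and these five are pairwise
disjoint. In particular, no point lies on three $(-1)$-curves.

\begin{theorem}\label{deg4}
If $Y$ is a del Pezzo surface of degree 4, then $\AffCone_H Y$ is flexible for every very
ample divisor $H$.
\end{theorem}

\begin{proof}
Fix $y\in Y$. At most $2\cdot6=12$ of the sixteen $(-1)$-curves equal or meet a
$(-1)$-curve through $y$. Take one of the others, $C$, and let $\sigma\colon Y\to\PP^2$
contract the five $(-1)$-curves meeting $C$. The irreducible curve $Q=\sigma(C)$ has
self-intersection $-1+5=4$, so it is a smooth conic through the five blown-up points. By
the choice of $C$, it does not contain $P=\sigma(y)$.

Among the five points let $P_1$ have the largest multiplicity. Of the other four, at most
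two are points of contact of a tangent from $P$ to $Q$, and at most one lies on the line
$P_1P$. Let $P_0$ be a point of neither kind, and number the last three so that
$m_2\ge m_3\ge m_4$. Then $P\notin Q\cup T\cup L$, so $y$ lies in an $H$-polar chart by
Proposition~\ref{chart}. Theorem~\ref{crit} completes the proof.
\end{proof}

By Theorem~\ref{afkkz}, the special automorphism group of each cone in
Theorems~\ref{deg5} and~\ref{deg4} is infinitely transitive away from the vertex. The
statement does not extend to degree 3, since the anticanonical cone over a smooth cubic
surface has no nontrivial $\G_a$-action \cite{CPW}.

\end{document}
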